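\documentclass[10pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[colorlinks=true]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{rough}{Theorem}
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem{remark}{Remark}[section]
\newcommand{\R}{\mathbb{R}}
\newcommand{\Sph}{\mathbb{S}^2}
\newcommand{\E}{\mathcal{E}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\II}{\mathcal{I}}
\newcommand{\RR}{\mathcal{R}}
\newcommand{\DD}{\mathcal{D}}
\newcommand{\F}{\mathscr{F}}
\newcommand{\tS}{\widetilde{\Sigma}}
\newcommand{\uPhi}{\underline{\Phi}}

\title{A short proof of non-degenerate scattering for the wave equation\\
on extremal Reissner--Nordstr\"om}
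\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Angelopoulos, Aretakis and Gajic proved that the wave equation on extremal
Reissner--Nordstr\"om has a bijective scattering theory in weighted energy spaces
that degenerate neither at the event horizon nor at null infinity. We give a short,
self-contained proof of their theorem, for the same spaces. It rests on one bound
for the total variation of the conformal energy, which serves for both time
directions and both initial hypersurfaces. No $r^p$-hierarchy, late-time decay
theorem or solution theory for data at infinity is used.
\end{abstract}

\tableofcontents

\section{Introduction}

\subsection{Introduction and background}

A scattering theory for the wave equation
\begin{equation}\label{eq:wave}
\square_g\psi=0
\end{equation}
outside a black hole identifies a space of initial data with a space of radiation
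fields on the event horizon $\HH^+$ and on null infinity $\II^+$. On Schwarzschild,
this was achieved by Dimock--Kay \cite{DK} and Nicolas \cite{Nic} for the conserved
energy of the Killing field $T$. That energy degenerates at the horizon. On
sub-extremal backgrounds the degeneration cannot be removed at the price of
polynomial weights on the radiation fields, because solutions are blueshifted when
evolved backwards \cite{DRS,DS}.

Angelopoulos, Aretakis and Gajic \cite{AAG} showed that on extremal
Reissner--Nordstr\"om (ERN) it can be removed. Their forwards estimates use the
Morawetz estimate of \cite{Are}, together with the decay results and the weighted
hierarchies of Dafermos--Rodnianski type \cite{DRrp} obtained in \cite{AAGlate}.
They then solve the equation from data at infinity, derive backwards hierarchies,
and use two more multipliers, in each time direction, near the ends of $\{t=0\}$.
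The purpose of this note is to reach the same conclusion directly.

\subsection{Overview of the main theorem}

Let $\Sigma_0$ be a spacelike-null hypersurface joining $\HH^+$ to $\II^+$, and
let $\tS=\{t=0\}$.

\begin{rough}[Rough version of Theorem \ref{thm:main}]
On ERN, taking radiation fields is an isomorphism from a weighted, non-degenerate
energy space on $\Sigma_0$, or on $\tS$, onto a time-weighted energy space on the
part of $\HH^+\cup\II^+$ to its future. Consequently, the scattering map from
$\HH^-\cup\II^-$ to $\HH^+\cup\II^+$ is an isomorphism of time-weighted spaces.
\end{rough}

This is the main theorem of \cite{AAG} (Theorem 4.1 there), and we prove all of its
assertions. The higher-order and interior theorems of \cite{AAG} are separate
statements and are not treated here. The only facts about \eqref{eq:wave} that we
assume are smooth well-posedness of the Cauchy and characteristic initial value
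problems, and finite speed of propagation.

\subsection{Related works}

The conformal multiplier $u^2\partial_u+v^2\partial_v$ is due to Morawetz
\cite{Mor}. It was applied to Schwarzschild by Blue--Sterbenz \cite{BS} and
Dafermos--Rodnianski \cite{DRred}. In the exterior, \cite{AAG} uses it only near
the two ends of $\tS$.

The closest precursor of our argument is \cite{BS}. There a time-weighted Morawetz
estimate bounds the growth of the conformal energy by a small multiple of its
supremum plus a conserved energy, and we adopt this scheme. The estimate of
\cite{BS} runs forwards, uses the sign of the error term in the far region, and
costs an angular derivative. Here the error has to be bounded in absolute value,
and only time derivatives may be spent.

The current in Lemma \ref{lm:mor} is the standard one, in the form used by
Holzegel--Mavrogiannis--Velozo Ruiz \cite{HMV}. They give a short proof of
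integrated decay on ERN with a different radial function. The device of producing
time weights by integrating an energy estimate over its initial time is taken from
\cite{AAG}. Our construction of solutions is Cook's method \cite{Cook}. For
backwards conformal energy estimates on Minkowski space see Lindblad--Schlue
\cite{LS}, and for recent scattering constructions on ERN see
Angelopoulos--Kadar \cite{AK}.

\subsection{Overview of paper}

Sections \ref{sec:geom}--\ref{sec:thm} set up and state the theorem, and Section
\ref{sec:ideas} outlines the argument. For a single spherical harmonic, Section
\ref{sec:forw} proves boundedness and injectivity, and Section \ref{sec:back}
proves surjectivity. Section \ref{sec:scat} sums over the harmonics.

\section{Geometry and notation}\label{sec:geom}

\subsection{Black hole exterior}

The exterior of ERN is $\R_t\times(M,\infty)_r\times\Sph$ with the metric
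\[
g=-D\,dt^2+D^{-1}dr^2+r^2g_{\Sph},\qquad D=(1-M/r)^2 .
\]
We rescale so that $2M=1$ and write $r-M=Me^{s}$. The tortoise coordinate, defined
by $dx=D^{-1}dr$ and $x=0$ at the photon sphere $r=2M$, is then $x=s+\sinh s$. Put
$u=t-x$, $v=t+x$ and $T=\partial_t$. The derivatives $\partial_u,\partial_v$ refer
to $(u,v)$ coordinates unless stated otherwise. Define
\[
f=1-\frac1r=\tanh\frac s2,\qquad w=\frac{r-M}{r^2}=\frac1{1+\cosh s}.
\]
Then $|f|<1$, $w\le\frac12$, $w\sim(1+|x|)^{-1}$, and $|x|w\to1$ as
$|x|\to\infty$. With $'=d/dx$,
\begin{equation}\label{eq:fw}
f'=w^2,\qquad w'=-fw^2,\qquad 1-xfw=(2-sf)\,w .
\end{equation}
Since $D/r^2=w^2$ and $r^{-1}D\,\partial_rD=w^3$, equation \eqref{eq:wave} for
$\phi=r\psi$ reads
\begin{equation}\label{eq:phi}
\phi_{tt}-\phi_{xx}+w^2(w-\Delta_{\Sph})\phi=0 .
\end{equation}
All functions are taken to be real.

\subsection{Hypersurfaces and radiation fields}\label{sec:rad}

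Fix $x_\HH<0<x_\II$ and $u_0,v_0>0$. As in \cite{AAG}, $\Sigma_0$ consists of the
null pieces
\[
\underline N=\{v=v_0,\ x\le x_\HH\},\qquad N=\{u=u_0,\ x\ge x_\II\},
\]
joined by a smooth, spherically symmetric spacelike piece. The letter $\Sigma$
stands for either $\Sigma_0$ or $\tS$. In both cases $\Sigma=\{t=h(x)\}$ for a
$1$-Lipschitz function $h\ge0$. We write
\[
\RR=\{t\ge h(x)\},\qquad \RR_t=\{x: h(x)\le t\},\qquad
\Sigma^{\rm far}=\Sigma\cap\{x\notin(x_\HH,x_\II)\}.
\]

A smooth solution on $\RR$ is \emph{admissible for $\tS$} if its Cauchy data are
compactly supported. It is \emph{admissible for $\Sigma_0$} if $\phi|_{\Sigma_0}$
is smooth in $1/r$ and the angles up to both ends. These are the solutions arising
from the smooth data of \cite{AAG}. The norm on $\Sigma_0$ is defined there through
the smooth solution, so the data are understood to be compatible where the three
pieces meet. We identify an admissible solution with its data.

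In the coordinates $(u,y)$, with $y=1/r$, equation \eqref{eq:phi} becomes
\[
\partial_y(2\partial_u\phi+w^2\partial_y\phi)=(w-\Delta_{\Sph})\phi,
\qquad w=y(1-y/2).
\]
This is a wave equation with smooth coefficients across $\II^+=\{y=0\}$. The same
equation holds near $\HH^+$, with $v$ in place of $u$ and $y=2-1/r$. By
well-posedness of the linear characteristic problem in a compact null rectangle
\cite{Ren}, an admissible $\phi$ is smooth up to $\II^+$ and $\HH^+$ in these
coordinates, and $T\phi$ is again admissible. This is the usual construction of the
radiation fields \cite{Fri}
\[
\Phi=\phi|_{\II^+},\qquad \uPhi=\phi|_{\HH^+}.
\]
In particular, returning to $(u,v)$ coordinates, we have for every $j\ge0$
\begin{equation}\label{eq:limits}
T^j\phi\to\partial_u^j\Phi,\qquad \partial_uT^j\phi\to\partial_u^{j+1}\Phi,\qquad
\partial_vT^j\phi=O(w^2)\qquad\text{as }v\to\infty,
\end{equation}
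locally uniformly in $u$. The same holds at $\HH^+$ with $u$ and $v$ exchanged.

\subsection{Additional notation}

The coefficient of $\phi$ along a real, normalized spherical harmonic of degree
$\ell$ is called a \emph{mode}, and is also denoted by $\phi$. It satisfies
\begin{equation}\label{eq:mode}
\phi_{tt}-\phi_{xx}+V\phi=4\phi_{uv}+V\phi=0,\qquad
V=\lambda w^2+w^3,\qquad \lambda=\ell(\ell+1).
\end{equation}
The constants $C$, and those implied by $\lesssim$ and $\sim$, depend only on
$\Sigma_0$. \emph{They never depend on $\lambda$.} Limits and $O(\cdot)$ symbols
refer to a fixed solution or fixed data, and need not be uniform in $\lambda$.
Double integrals are taken with respect to $dt\,dx$.

\section{Energy spaces}\label{sec:spaces}

Set $\kappa=0$ if $\Sigma=\Sigma_0$ and $\kappa=1$ if $\Sigma=\tS$. Let
$\Omega_1,\Omega_2,\Omega_3$ be the rotation fields and $d\omega$ the area form of
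$\Sph$. We denote by $E[\phi]$ the standard $T$-energy flux of $\psi=\phi/r$
through $\Sigma$. On $\Sigma^{\rm far}$ put
\[
\DD\phi=\phi_v\ \text{ on }N,\qquad \DD\phi=\phi_u\ \text{ on }\underline N,\qquad
\DD\phi=(\phi_u,\phi_v,w\nabla_{\Sph}\phi)\ \text{ on }\tS .
\]

\begin{definition}
The space $\E_\Sigma$ is the completion of the admissible solutions in the norm
\begin{equation}\label{eq:norm}
\|\phi\|_{\E_\Sigma}^2=\sum_{j=0}^1\int_{\Sigma^{\rm far}}
w^{j-2}|\DD T^j\phi|^2\,d\omega\,dx+\sum_{j=0}^2E[T^j\phi]
+\kappa\sum_{i=1}^3E[\Omega_i\phi].
\end{equation}
\end{definition}

\begin{definition}
Let $I$ be $\R$ or a closed half-line $[z_0,\infty)$ with $z_0>0$. The space
$\E(I)$ is the completion of $C_c^\infty(I\times\Sph)$ in the norm
\begin{equation}\label{eq:scatnorm}
\|\Phi\|_{\E(I)}^2=\int_{I\times\Sph}\sum_{j=0}^2(1+|z|)^{2-j}
(\partial_z^{j+1}\Phi)^2+|\nabla_{\Sph}\Phi|^2
+\kappa|\nabla_{\Sph}\partial_z\Phi|^2\,d\omega\,dz .
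\end{equation}
With $\kappa=0$ we set $\E_{\HH^+_{\ge v_0}}=\E([v_0,\infty))$ and
$\E_{\II^+_{\ge u_0}}=\E([u_0,\infty))$. With $\kappa=1$, each of $\E_{\HH^\pm}$
and $\E_{\II^\pm}$ is a copy of $\E(\R)$, where $z$ is the null coordinate along
the boundary in question.
\end{definition}

We have $w^{-1}\sim r$ for $x\ge0$ and $w\sim r-M$ for $x\le0$. These are therefore
the spaces of \cite[Definitions 3.1--3.4]{AAG}, with term-by-term comparable norms.

Projection onto a spherical harmonic preserves the smooth classes above. By
Parseval's identity, each space is thus the Hilbert sum of its mode subspaces. On a
mode, $\nabla_{\Sph}$ is replaced by $\sqrt\lambda$, and the last term of
\eqref{eq:norm} is $\kappa\lambda E[\phi]$.

\section{Main theorem}\label{sec:thm}

\begin{theorem}[{Angelopoulos--Aretakis--Gajic \cite[Theorem 4.1]{AAG}}]
\label{thm:main}
The radiation fields $(\uPhi,\Phi)$ of an admissible solution belong to the target
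spaces below. The resulting linear maps extend uniquely to bounded bijections
\[
\F:\E_{\Sigma_0}\to\E_{\HH^+_{\ge v_0}}\oplus\E_{\II^+_{\ge u_0}},\qquad
\widetilde\F_\pm:\E_{\tS}\to\E_{\HH^\pm}\oplus\E_{\II^\pm}
\]
with bounded inverses. The scattering map
\[
\mathscr S=\widetilde\F_+\circ\widetilde\F_-^{-1}:
\E_{\HH^-}\oplus\E_{\II^-}\to\E_{\HH^+}\oplus\E_{\II^+}
\]
is a bounded bijection as well.
\end{theorem}

\begin{remark}
The proof for $\tS$ works unchanged with $\kappa=0$. The theorem therefore also
holds if the terms containing $\kappa$ are deleted from all the norms.
\end{remark}

\section{Overview of techniques and key ideas}\label{sec:ideas}

Let $K(t)$ be the energy of a mode at time $t$ with respect to the multiplier
$(1+u^2)\partial_u+(1+v^2)\partial_v$. The flux of this multiplier contains the
most heavily weighted terms of both \eqref{eq:norm} and \eqref{eq:scatnorm}. The
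other terms are conserved $T$-energies, or interpolate between the two. The flux is
conserved up to the spacetime integral of $t(2V+xV')\phi^2$. The main step,
Proposition \ref{prop:key}, is the bound
\[
\iint_{\RR\cap\{t\le t_*\}}t\,|2V+xV'|\,\phi^2\le
\tfrac12\sup_{t\le t_*}K(t)+C\big(E[\phi]+E[T^2\phi]\big).
\]
Since the integrand appears in absolute value, we may absorb the supremum starting
from either $\Sigma$ or $\{t=t_*\}$.

Starting from $\Sigma$ gives boundedness of the forwards map. It also shows that no
$T$-energy escapes to timelike infinity, which gives injectivity. Starting from
$\{t=t_*\}$ gives uniform bounds for the solutions that agree with a prescribed free
wave at a late time. These solutions are already admissible, and a weak limit of
their data is the required preimage.

\section{The forwards evolution map}\label{sec:forw}

In Sections \ref{sec:forw} and \ref{sec:back} we fix a spherical harmonic. All
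spaces are the corresponding mode subspaces, and $\phi$ is an admissible mode. For
either choice of $\Sigma$ we write $\F\phi=(\uPhi,\Phi)$, and $\E^+$ for the target
space.

\subsection{Preliminary estimates}

For a function $a>0$ on $\R$, consider the one-form
\[
J=\Big(a(v)\phi_v^2+\tfrac14a(u)V\phi^2\Big)dv
-\Big(a(u)\phi_u^2+\tfrac14a(v)V\phi^2\Big)du .
\]
By \eqref{eq:mode},
$dJ=\frac14[\partial_u(a(u)V)+\partial_v(a(v)V)]\phi^2\,du\wedge dv$. We write
$J^T$ for the choice $a=1$ and $J^K$ for the choice $a(z)=1+z^2$. Then
\begin{equation}\label{eq:dJ}
dJ^T=0,\qquad dJ^K=tW\phi^2\,dt\wedge dx,\qquad W:=2V+xV'.
\end{equation}
By \eqref{eq:fw}, $W=2\lambda w^3(2-sf)+w^3(2-3xfw)$. Since
$|s|\lesssim w^{-1/2}$, it follows that
\begin{equation}\label{eq:W}
|W|\lesssim V\qquad\text{and}\qquad |W|\lesssim(1+\lambda)w^{5/2}.
\end{equation}

An \emph{achronal set} will mean a closed subset of the graph of a $1$-Lipschitz
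function of $x$, oriented by increasing $x$. Where the slope is $\sigma$, we have
\begin{equation}\label{eq:slope}
dv=(1+\sigma)\,dx,\qquad -du=(1-\sigma)\,dx .
\end{equation}
Hence $0\le J^T\le J^K$ on achronal sets. On lines of constant $t$ we have
$J^T=e\,dx$ and $J^K=k\,dx$, where
\[
e=\phi_u^2+\phi_v^2+\tfrac12V\phi^2=\tfrac12(\phi_t^2+\phi_x^2+V\phi^2),\qquad
k=(1+u^2)\phi_u^2+(1+v^2)\phi_v^2+\tfrac12(1+t^2+x^2)V\phi^2 .
\]
For $t\ge0$ these densities satisfy
\begin{equation}\label{eq:ke}
(t-|x|)^2e\le k,\qquad t^2V\phi^2\le2k .
\end{equation}
Finally, put
\[
K(t)=\int_{\RR_t}k\,dx,\qquad B(t_*)=\iint_{\RR\cap\{t\le t_*\}}t|W|\phi^2 .
\]
These quantities are locally bounded, because $\phi$ has compact support in
$\RR\cap\{t\le t_*\}$.

\begin{lemma}[Energy fluxes]\label{lm:flux}
We have $E[\phi]=\int_\Sigma J^T=\lim_{t\to\infty}\int_{\RR_t}e\,dx$ and
$\int_\Sigma J^K\lesssim\|\phi\|_{\E_\Sigma}^2$. For every achronal set
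$S\subset\RR\cap\{t\le t_*\}$,
\begin{equation}\label{eq:flux}
\int_SJ^T\le E[\phi],\qquad \int_SJ^K\le\int_\Sigma J^K+B(t_*).
\end{equation}
\end{lemma}

\begin{proof}
The $T$-energy of $\psi$ is the integral over $\Sigma$ of
\[
\big(r^2\psi_v^2+\tfrac14\lambda w^2\phi^2\big)dv
-\big(r^2\psi_u^2+\tfrac14\lambda w^2\phi^2\big)du
=J^T-d\Big(\frac{D}{2r}\phi^2\Big).
\]
The exact term integrates to zero, as $\phi|_\Sigma$ is bounded and $D/r\to0$ at
both ends. By Stokes' theorem, $\int_{\RR_t}e\,dx$ is the flux of $J^T$ through the
part of $\Sigma$ where $h\le t$. This tends to $E[\phi]$.

On bounded parts of $\Sigma$ we have $J^K\lesssim J^T$. On $N$ and $\underline N$ we
have $J^K\lesssim w^{-2}|\DD\phi|^2dx+J^T$. On $\tS^{\rm far}$ we have
$k\lesssim w^{-2}|\DD\phi|^2+\phi^2$, and the last term is controlled by Hardy's
inequality $\int_\R\phi^2dx\le4\int_\R x^2\phi_x^2\,dx$. This bounds
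$\int_\Sigma J^K$.

For \eqref{eq:flux} we may assume that $S$ is compact. The function
\[
\tilde h(x)=\max\Big\{h(x),\ \max_{(t',x')\in S}\big(t'-|x-x'|\big)\Big\}
\]
is $1$-Lipschitz and equals $h$ for large $|x|$. Its graph contains $S$, and
$\tilde h\le t_*$ wherever $\tilde h>h$. Now integrate \eqref{eq:dJ} between the
graphs of $h$ and $\tilde h$.
\end{proof}

Fix $t_0\ge\max\{32,4h(0)\}$ such that $h\le t_0$ on $[x_\HH,x_\II]$. Then
\begin{equation}\label{eq:cone}
t-h(x)\ge t-|x|-h(0)\ge t/4\qquad\text{whenever }t\ge t_0,\ |x|\le t/2 .
\end{equation}

\begin{lemma}[Hardy inequality]\label{lm:hardy}
For $t\ge t_0$ we have
$\displaystyle t^2\int_{\RR_t}(1+\lambda)w^2\phi^2\,dx\lesssim K(t)$.
\end{lemma}

\begin{proof}
The term containing $\lambda$ is bounded by \eqref{eq:ke}. For the other term it
suffices, by symmetry, to treat $x\ge0$. There $x$ runs from $0$ to $b$, where
either $b=t-u_0<t$, or $b=\infty$ and $\phi(t,\cdot)$ has compact support. Let
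$q=(x-t)/(1+x)$, so that $q'=(1+t)/(1+x)^2$. On integrating by parts, the boundary
term at $b$ is nonpositive, so
\[
\int_0^bq'\phi^2\,dx\le t\phi^2(t,0)-2\int_0^bq\phi\phi_x\,dx
\le t\phi^2(t,0)+\int_0^b\Big(\frac12q'\phi^2+\frac{2(t-x)^2}{1+t}\phi_x^2\Big)dx .
\]
Absorb $\frac12q'\phi^2$, multiply by $1+t$, and use
$\phi^2(t,0)\lesssim\int_0^1e\,dx$ together with \eqref{eq:ke}.
\end{proof}

\begin{lemma}[Morawetz estimate]\label{lm:mor}
Let $m=\lambda f^2w^3+\frac12w^5$ and
$\mathcal C=\{t_0\le t\le t_*,\ |x|\le t/2\}$. Then
\[
\iint_{\mathcal C}m\phi^2\lesssim E[\phi],\qquad
\iint_{\mathcal C}t^2m\phi^2\lesssim K(t_*).
\]
\end{lemma}

\begin{proof}
Multiplying \eqref{eq:mode} by $P=f\phi_x+\frac12f'\phi$ gives
\begin{equation}\label{eq:morid}
\partial_xQ-\partial_t(\phi_tP)
=f'\phi_x^2-\big(\tfrac12fV'+\tfrac14f'''\big)\phi^2,
\end{equation}
where
\[
Q=\tfrac12f(\phi_t^2+\phi_x^2-V\phi^2)+\tfrac12f'\phi\phi_x-\tfrac14f''\phi^2 .
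\]
By \eqref{eq:fw},
\[
f''=-2fw^3,\qquad f'''=6f^2w^4-2w^5,\qquad fV'=-2\lambda f^2w^3-3f^2w^4 .
\]
The terms in $f^2w^4$ cancel, and the right-hand side of \eqref{eq:morid} equals
$w^2\phi_x^2+m\phi^2$.

For $\tau\ge0$, integrate \eqref{eq:morid} over the triangle
$\Delta_\tau=\{h(0)+\tau+|x|\le t\le t_*\}\subset\RR$. Note that
$(f')^2+|f''|\lesssim V$. On the top side this gives $|\phi_tP|\lesssim e$. On the
null side $dt=\pm dx$ it gives
\[
|Q\pm\phi_tP|=\Big|\tfrac12f\big((\phi_x\pm\phi_t)^2-V\phi^2\big)
+\tfrac12f'\phi(\phi_x\pm\phi_t)-\tfrac14f''\phi^2\Big|
\lesssim(\phi_x\pm\phi_t)^2+V\phi^2 .
\]
So on each side the boundary term is bounded by the flux of $J^T$. Since $dJ^T=0$,
the two null fluxes add up to the flux through the top. Therefore
\[
\iint_{\Delta_\tau}m\phi^2\lesssim\int_{|x|\le t_*-h(0)-\tau}e(t_*,x)\,dx .
\]
Taking $\tau=0$ gives the first claim. Integrating against $2\tau\,d\tau$ instead
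gives
\[
\iint_{\Delta_0}\big(t-|x|-h(0)\big)^2m\phi^2
\lesssim\int_{\RR_{t_*}}(t_*-|x|)^2e(t_*,x)\,dx\le K(t_*),
\]
and the second claim follows from \eqref{eq:cone}.
\end{proof}

\subsection{Forwards energy estimates}

\begin{proposition}\label{prop:key}
For all $t_*\ge0$,
\begin{equation}\label{eq:key}
B(t_*)\le\tfrac12\sup_{0\le t\le t_*}K(t)+C\big(E[\phi]+E[T^2\phi]\big).
\end{equation}
\end{proposition}

\begin{proof}
Let $\bar K$ denote the supremum, and let $t_1\ge t_0$ be a parameter. By
\eqref{eq:W} and \eqref{eq:flux}, the times $t\le t_1$ contribute at most
$Ct_1^2E[\phi]$ to $B(t_*)$. We divide the region $t_1\le t\le t_*$ into three
parts. The second and third lie in $\mathcal C$.

\emph{(i) $|x|\ge t^{1/5}$.} Here $w^{1/2}\lesssim t^{-1/10}$, so
$t|W|\lesssim t^{9/10}(1+\lambda)w^2$. By Lemma \ref{lm:hardy}, the contribution is
at most
\[
C\int_{t_1}^{t_*}t^{-11/10}K(t)\,dt\lesssim t_1^{-1/10}\bar K .
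\]

\emph{(ii) $1\le|x|\le t^{1/5}$.} Here $(1+\lambda)w^5\lesssim m$ and
$w^{-5/2}\lesssim t^{1/2}$, so $t|W|\lesssim t^{3/2}m\le t_1^{-1/2}t^2m$. By Lemma
\ref{lm:mor}, the contribution is at most $Ct_1^{-1/2}\bar K$.

\emph{(iii) $|x|\le1$.} Fix $0\le\chi\in C_c^\infty((-2,2))$ with $\chi=1$ on
$[-1,1]$. Multiplying \eqref{eq:mode} by $\chi\phi$ at a fixed time gives
\[
\int\chi(\phi_x^2+V\phi^2)\,dx
=\int\big(\tfrac12\chi''\phi^2-\chi\phi\,T^2\phi\big)\,dx .
\]
We have $|W|\lesssim V$, and $m\gtrsim1$ on $[-2,2]$. Hence, for $t\ge t_1$,
\[
\int_{-1}^1t|W|\phi^2\,dx\lesssim
\int_{-2}^2m\Big(t_1^{-1}t^2\phi^2+t_1(T^2\phi)^2\Big)dx .
\]
Apply the second estimate of Lemma \ref{lm:mor} to $\phi$ and the first to
$T^2\phi$. The contribution is at most $Ct_1^{-1}\bar K+Ct_1E[T^2\phi]$.

In total, $B(t_*)\le Ct_1^{-1/10}\bar K+Ct_1^2(E[\phi]+E[T^2\phi])$, with $C$
independent of $t_1$. Choose $t_1$ so that $Ct_1^{-1/10}\le\frac12$.
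\end{proof}

\begin{corollary}\label{cor:forw}
Every achronal set $S\subset\RR$ satisfies
$\int_SJ^K\lesssim\int_\Sigma J^K+E[T^2\phi]$. In particular,
$\sup_tK(t)\lesssim\|\phi\|^2_{\E_\Sigma}$.
\end{corollary}

\begin{proof}
By \eqref{eq:flux}, $\sup_{t\le t_*}K(t)\le\int_\Sigma J^K+B(t_*)$. Insert this
into \eqref{eq:key}, absorb the finite quantity $\frac12B(t_*)$, and use
$E[\phi]\le\int_\Sigma J^K$. This gives
$B(t_*)\lesssim\int_\Sigma J^K+E[T^2\phi]$. Now apply \eqref{eq:flux} to
$S\cap\{t\le t_*\}$ and let $t_*\to\infty$. The last claim follows from Lemma
\ref{lm:flux}.
\end{proof}

\subsection{Construction of the forwards evolution map}

\begin{proposition}\label{prop:forw}
For admissible $\phi$ we have $\F\phi\in\E^+$ and
$\|\F\phi\|_{\E^+}\lesssim\|\phi\|_{\E_\Sigma}$. The continuous extension
$\F:\E_\Sigma\to\E^+$ is injective.
\end{proposition}

\begin{proof}
Parametrize the part $x>0$ of $\RR_t$ by $u$ and the part $x<0$ by $v$, and let
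$t\to\infty$. Recall that $tw\to1$ at fixed $u$ or $v$. By \eqref{eq:limits},
Fatou's lemma, Lemma \ref{lm:hardy} and Corollary \ref{cor:forw},
\begin{equation}\label{eq:fatou}
\int\Big((1+u^2)(\partial_u\Phi)^2+(1+\lambda)\Phi^2\Big)du
\lesssim\sup_tK(t)\lesssim\|\phi\|_{\E_\Sigma}^2,
\end{equation}
and likewise for $\uPhi$.

Let $A>0$. By \eqref{eq:ke}, the set where $|t-|x||\ge A$ contributes at most
$A^{-2}\sup_tK(t)$ to $\int_{\RR_t}e\,dx$. On the remaining two intervals, $e$
converges uniformly to $(\partial_u\Phi)^2$ and $(\partial_v\uPhi)^2$ respectively.
Let $t\to\infty$ and then $A\to\infty$, and use Lemma \ref{lm:flux}. Since the same
argument applies to the admissible solutions $T^j\phi$, we obtain
\begin{equation}\label{eq:unitary}
E[T^j\phi]=\int(\partial_v^{j+1}\uPhi)^2\,dv+\int(\partial_u^{j+1}\Phi)^2\,du,
\qquad j=0,1,2.
\end{equation}
Together, \eqref{eq:fatou} and \eqref{eq:unitary} bound every term of the norm
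\eqref{eq:Y}. Lemma \ref{lm:Y} now gives the first assertion.

For injectivity, let $(\phi_n)$ be a Cauchy sequence of admissible solutions in
$\E_\Sigma$ with $\F\phi_n\to0$. By \eqref{eq:unitary}, $E[T^j\phi_n]\to0$ for
$j\le2$. In particular, $\DD T^j\phi_n\to0$ in $L^2(\Sigma^{\rm far},dx)$ for
$j=0,1$. These two sequences are Cauchy in $L^2(\Sigma^{\rm far},w^{j-2}dx)$, so
they tend to zero there too. Thus $\|\phi_n\|_{\E_\Sigma}\to0$.
\end{proof}

\section{The backwards evolution map}\label{sec:back}

All solutions in this section are admissible for $\tS$. By Section \ref{sec:rad},
their restrictions to the future of $\Sigma_0$ are admissible for $\Sigma_0$. From
now on $E$, $K$ and $B$ always refer to $\tS$, whereas $\E_\Sigma$, $\E^+$, $\F$,
$\DD$, $h$ and $\kappa$ still refer to either hypersurface.

\subsection{Backwards energy estimates}

\begin{proposition}\label{prop:back}
For all $t_*\ge0$,
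\[
\|\phi\|_{\E_\Sigma}^2\lesssim K(t_*)+\sum_{j=0}^2E[T^j\phi]
+\kappa\lambda E[\phi].
\]
\end{proposition}

\begin{proof}
By \eqref{eq:dJ}, $K(t)\le K(t_*)+B(t_*)$ for $0\le t\le t_*$. Take the supremum,
apply \eqref{eq:key} and absorb. As $E[\phi]\le K(t_*)$, this gives
$K(0)\lesssim K(t_*)+E[T^2\phi]$. By Corollary \ref{cor:forw} and
\eqref{eq:flux}, every achronal set $S\subset\{t\ge0\}$ therefore satisfies
\begin{equation}\label{eq:allS}
\int_SJ^K[\phi]\lesssim K(t_*)+E[T^2\phi],\qquad
\int_SJ^T[T^j\phi]\le E[T^j\phi].
\end{equation}
The choice $S=\Sigma$ bounds the $T$-energies in \eqref{eq:norm}.

It remains to bound the two weighted integrals. Let $\delta=w^{1/2}$. For
$0\le\theta\le1$, let $S_\theta$ be the graph of $h+\theta\delta$ over
$\{x\ge x_\II\}$ or over $\{x\le x_\HH\}$. The derivative
$\delta'=-\frac12fw^{3/2}$ has the sign of $-x$, and $|\delta'|\le\frac14$. So
$S_\theta$ is achronal. More precisely:
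\begin{itemize}
\item above $N$, its slope lies in $[\frac34,1]$ and $v\ge|x|$;
\item above $\underline N$, its slope lies in $[-1,-\frac34]$ and $u\ge|x|$;
\item above $\tS$, its slope lies in $[-\frac14,\frac14]$ and $|u|,|v|\ge|x|-1$.
\end{itemize}
Define $\DD$ on $S_\theta$ by the same formula as on $S_0$. In each case
\eqref{eq:slope} yields
\begin{equation}\label{eq:Stheta}
w^{-2}|\DD\phi|^2dx\lesssim J^K[\phi],\qquad
|\DD T^2\phi|^2dx\lesssim J^T[T^2\phi]\qquad\text{on }S_\theta .
\end{equation}
The case $\theta=0$ bounds the integral with $j=0$. For $j=1$, Taylor's formula in
$t$ at fixed $x$, with increment $\delta$, gives after division by $\delta^2=w$
\[
w^{-1/2}\,\DD T\phi|_{S_0}=w^{-1}\big(\DD\phi|_{S_1}-\DD\phi|_{S_0}\big)
-\int_0^1(1-\theta)\,\DD T^2\phi|_{S_\theta}\,d\theta .
\]
Take norms in $L^2(dx)$ and apply \eqref{eq:Stheta} and \eqref{eq:allS}.
\end{proof}

\subsection{Construction of the backwards evolution map}

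\begin{proposition}\label{prop:onto}
The map $\F:\E_\Sigma\to\E^+$ is surjective, and $\|\F^{-1}\|\lesssim1$.
\end{proposition}

\begin{proof}
Let $Z=\E(\R)\oplus\E(\R)$, with the value of $\kappa$ belonging to $\Sigma$. Let
$\pi:Z\to\E^+$ be restriction, which is the identity if $\Sigma=\tS$. Given
$\mathbf G=(\underline G,G)\in C_c^\infty(\R)^2$, form the free wave
\[
\phi^0=\underline G(v)+G(u).
\]
For $t\ge0$ it is supported in $\{|t-|x||\le A\}$ for some $A$. On this set,
$V$ and $V'$ are $O(t^{-2})$ and $\frac12(1+t^2+x^2)V\to\lambda$ as $t\to\infty$.
Let $\phi_n$ be the solution of \eqref{eq:mode} on $\R^2$ with the same Cauchy data
as $\phi^0$ at $t=n$. By finite speed of propagation, it is admissible for $\tS$.

At $t=n$ we have $T^2\phi_n=T^2\phi^0-V\phi^0$ and
$T^3\phi_n=T^3\phi^0-VT\phi^0$. Evaluating the energies at that time, we find as
$n\to\infty$
\[
E[T^j\phi_n]\to\int_\R|\partial_z^{j+1}\mathbf G|^2\,dz\quad(j\le2),\qquad
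K[\phi_n](n)\to\int_\R\Big((1+z^2)|\partial_z\mathbf G|^2
+\lambda|\mathbf G|^2\Big)dz .
\]
Proposition \ref{prop:back} with $t_*=n$ gives
$\limsup_n\|\phi_n\|_{\E_\Sigma}\lesssim\|\mathbf G\|_Z$. A subsequence therefore
converges weakly in $\E_\Sigma$ to some $\xi$ with
$\|\xi\|_{\E_\Sigma}\lesssim\|\mathbf G\|_Z$.

We next identify $\F\xi$. The difference $\eta=\phi_n-\phi^0$ has zero data at
$t=n$ and solves $\eta_{tt}-\eta_{xx}+V\eta=-V\phi^0$. Multiplying by $\eta_t$
gives, for $t\ge n$,
\[
\Big(\int_\R e[\eta](t,x)\,dx\Big)^{1/2}
\le\int_n^\infty\|V\phi^0(t',\cdot)\|_{L^2}\,dt'=O(1/n).
\]
Let $t\to\infty$. By \eqref{eq:limits} and Fatou's lemma,
$\|\partial_z(\F\phi_n-\pi\mathbf G)\|_{L^2}=O(1/n)$. On the other hand,
$\F\phi_n$ converges weakly to $\F\xi$ along the subsequence. By Lemma \ref{lm:Y},
the map $\partial_z:\E^+\to L^2$ is bounded and injective. Hence
$\F\xi=\pi\mathbf G$.

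Since $\F$ is injective, $\xi$ is determined by $\mathbf G$ and depends linearly on
it. By density, $\mathbf G\mapsto\xi$ extends to an operator
$\mathscr B:Z\to\E_\Sigma$ with $\|\mathscr B\|\lesssim1$ and $\F\mathscr B=\pi$.
By Lemma \ref{lm:Y}, $\pi$ has a right inverse of norm $\lesssim1$. Composing it
with $\mathscr B$ gives the inverse of $\F$.
\end{proof}

\section{The scattering map}\label{sec:scat}

\begin{proof}[Proof of Theorem \ref{thm:main}]
By Propositions \ref{prop:forw} and \ref{prop:onto}, the forwards map is an
isomorphism on each mode subspace, for both $\Sigma_0$ and $\tS$. Its norm and the
norm of its inverse are bounded independently of the mode. The Hilbert sum of these
maps is therefore an isomorphism of the full spaces.

An admissible solution is smooth up to $\HH^+$ and $\II^+$. So the modes of its
radiation fields are the radiation fields of its modes, and on such solutions the
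isomorphism is the map $\phi\mapsto(\uPhi,\Phi)$. They are dense by definition,
so the extension is unique. This proves the assertions about $\F$ and
$\widetilde\F_+$.

The isometry $t\mapsto-t$ preserves the norm of $\E_{\tS}$ and exchanges
$\E_{\HH^+}\oplus\E_{\II^+}$ with $\E_{\HH^-}\oplus\E_{\II^-}$. Thus
$\widetilde\F_-$ is also an isomorphism, and so is
$\mathscr S=\widetilde\F_+\circ\widetilde\F_-^{-1}$.
\end{proof}

\appendix
\section{Basic estimates}

\begin{lemma}\label{lm:Y}
Each mode subspace of $\E(I)$ equals $\{\Phi\in H^3(I): z\Phi'\in L^2(I)\}$, where
$'=d/dz$, and
\begin{equation}\label{eq:Y}
\|\Phi\|_{\E(I)}^2\sim\|\Phi\|_{H^3}^2+\|z\Phi'\|_{L^2}^2
+\lambda\|\Phi\|_{L^2}^2+\kappa\lambda\|\Phi'\|_{L^2}^2 .
\end{equation}
If $I$ is $[u_0,\infty)$ or $[v_0,\infty)$, then restriction $\E(\R)\to\E(I)$ has a
right inverse of norm $\lesssim1$.
\end{lemma}

\begin{proof}
Let $\Phi\in C_c^\infty(I)$. Integration by parts gives
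$\int\Phi^2\le-2\int z\Phi\Phi'$, since a finite endpoint $z_0>0$ contributes
$-z_0\Phi^2(z_0)$. Hence $\|\Phi\|_{L^2}\le2\|z\Phi'\|_{L^2}$, which proves
$\gtrsim$ in \eqref{eq:Y}. For the converse, only the term $j=1$ of
\eqref{eq:scatnorm} needs an argument. With $\langle z\rangle=(1+z^2)^{1/2}$,
\[
\int_I\langle z\rangle(\Phi'')^2
=\big[\langle z\rangle\Phi'\Phi''\big]_{\partial I}
-\int_I\Big(\langle z\rangle\Phi'\Phi'''+\frac z{\langle z\rangle}\Phi'\Phi''\Big)
\lesssim\|\Phi\|_{H^3}^2+\|z\Phi'\|_{L^2}^2,
\]
where the boundary term is bounded by the Sobolev inequality.

The space in the statement is complete for the right-hand side of \eqref{eq:Y}. To
see that $C_c^\infty(I)$ is dense in it, let $\chi\in C_c^\infty(\R)$ equal $1$ near
$0$. Then $\chi(z/n)\Phi\to\Phi$ by dominated convergence, because $\Phi\in L^2$
and $(z/n)\chi'(z/n)$ is bounded and tends to zero pointwise. Functions of bounded
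support can then be smoothed in $H^3$.

Finally, extend $\Phi$ across $z_0$ by the usual higher-order reflection, multiplied
by a fixed cutoff that equals $1$ on $I$ and vanishes for $z\le z_0-1$. This
operator is bounded on $H^j$ for $0\le j\le3$. It is therefore bounded in the norm
\eqref{eq:Y}, uniformly in $\lambda$.
\end{proof}

\end{document}
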